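\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathcal{R}}
\newcommand{\AR}{\mathcal{AR}}
\newcommand{\ana}{\mathbf{\Sigma}^1_1}
\newcommand{\sh}{\mathbf{\Sigma}^1_2}
\newcommand{\dualsh}{\mathbf{\Delta}^1_2}
\newcommand{\gdelta}{\mathbf{G}_\delta}
\newcommand{\fsigma}{\mathbf{F}_\sigma}
\newcommand{\baire}{\omega^\omega}
\newcommand{\cantor}{2^\omega}
\newcommand{\ellentuck}{[\omega]^\omega}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\depth}{\mathrm{depth}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Ramsey null sets in topological Ramsey spaces]{Complexity of Ramsey null sets in topological Ramsey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the complexity of the set of codes for Ramsey positive analytic sets in every closed topological Ramsey space which satisfies Todor\v cevi\'c's axioms and has countably many approximations. This set is $\ana$-complete if the isolated points of the Ellentuck topology are dense. In all other cases it is $\sh$-complete, already for $\gdelta$ sets. This extends theorems of Sabok and Wang and settles a problem of Wang. We also show that the lower bound for analytic sets holds in all suitably definable topological Ramsey spaces, with no closedness, finitization or amalgamation assumed.
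\end{abstract}

\maketitle

\section{Introduction}

Silver \cite{silver} proved that analytic subsets of $\ellentuck$ are Ramsey, and Ellentuck \cite{ellentuck} explained this by a topology in which the Ramsey sets are the sets with the Baire property and the Ramsey null sets are the meager ones. A \textit{topological Ramsey space} is a structure $(\R,\leq,r)$ in which Ellentuck's theorem remains true. Here $\leq$ is a quasi-order, and $r$ assigns to each $A\in\R$ its finite approximations, taken from a set $\AR$ which in this paper is always countable. Examples include spaces of block sequences, variable words, partitions and trees. The usual way to recognize such a space is the abstract Ellentuck theorem of Todor\v cevi\'c \cite[Theorem 5.4]{todorcevic}: it is enough that $\R$ be closed in $\AR^\omega$ and satisfy four axioms, called A.1--A.4.

Each topological Ramsey space has its $\sigma$-ideal of Ramsey null sets and its analogue of the Mathias forcing. In the theory of idealized forcing \cite{zapletal} one wants to know whether such an ideal is \textit{ZFC-correct}, that is, whether membership of analytic sets in it is absolute for transitive models of some finite fragment of ZFC. If it is, then the codes for its analytic members form a $\dualsh$ set. Answering a question of Ikegami, Pawlikowski and Zapletal, Sabok \cite{sabok} showed that this fails for $\ellentuck$: the codes for Ramsey positive analytic sets, and even for Ramsey positive $\gdelta$ sets, form a $\sh$-complete set.

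Wang \cite{wang} extended Sabok's theorem on $\gdelta$ sets to those closed spaces satisfying A.1--A.4 which are \textit{well-indexed}. Such a space has a map to $\ellentuck$ along which the theorem can be pulled back. She asked whether there is a topological Ramsey space for which the conclusion fails \cite[Problem 2]{wang}, and left open the cases of the spaces $\mathcal{E}_B$ of \cite{dobrinen} and $\R_\alpha$ of \cite{dt}. Recently Unger and Yung \cite{uy} showed that Wang's theorem applies to a class of depth-preserving depth-uniform spaces. They also found a topological Ramsey space which does not project to $\ellentuck$, so the method of pulling back has its limits.

There is one trivial obstruction. If the isolated points of the Ellentuck topology are dense, as in the one-point space, then an analytic set is Ramsey positive exactly when it contains an isolated point. We settle Wang's problem by showing that there is no other obstruction.

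\begin{theorem}\label{main}
Let $(\R,\leq,r)$ be closed and satisfy A.1--A.4, with $\AR$ countable.
\begin{enumerate}
\item If the isolated points are dense in the Ellentuck topology, then the set of codes for Ramsey positive analytic sets is $\ana$-complete.
\item Otherwise, the set of codes for Ramsey positive analytic sets and the set of codes for Ramsey positive $\gdelta$ sets are both $\sh$-complete.
\end{enumerate}
\end{theorem}

The spaces $\mathcal{E}_B$ and $\R_\alpha$ have no isolated points, so they fall under (2). The class $\gdelta$ is optimal, since the codes for Ramsey positive $\fsigma$ sets form a $\ana$ set in each of the spaces in Theorem \ref{main}.

Closedness and A.1--A.4 are sufficient for being a topological Ramsey space, but they are not necessary (see \cite{tu} for Ramsey theory without amalgamation). Our second result shows that the lower bound follows from the conclusion of Ellentuck's theorem alone. We keep only a definability assumption. In analogy with Suslin forcing, call a space \textit{Suslin} if the set $\R$, the order $\leq$ and the relation ``no $B\leq A$ has approximation $a$'' are analytic.

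\begin{theorem}\label{general}
Let $(\R,\leq,r)$ be any Suslin topological Ramsey space. If the isolated points are dense in the Ellentuck topology, then the set of codes for Ramsey positive analytic sets is $\ana$-complete. Otherwise it is $\sh$-hard, and so the $\sigma$-ideal of Ramsey null sets is not ZFC-correct. In the latter case the set is $\sh$-complete provided that the associated forcing preserves $\omega_1$, or that CH holds.
\end{theorem}

We do not know whether the proviso in the last sentence can be dropped. It is used only for the upper bound.

The proofs do not use Sabok's theorem. We write a $\sh$ statement in the form ``there is $y$ such that the tree $T(y)$ is well-founded''. The quantifier over $y$ is handled by a perfect family of disjoint Ellentuck open sets, which we get from Talagrand's characterization of meager filters \cite{talagrand}. Well-foundedness is handled by a dominating real. The idea of testing a tree by asking whether a function dominates one of its branches is not new. It is central in the work of Todor\v cevi\'c and Vidny\'anszky \cite{tv} on Borel chromatic numbers; see also \cite[Section 4]{bk}. The use of the ordinals $\omega_1^x$ in Section \ref{sec:correct} also has a precedent in \cite{tv}. Our main work is to find both ingredients in an arbitrary space.

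\section{Notation}

We follow \cite[Section 5.1]{todorcevic}. In a triple $(\R,\leq,r)$ the set $\R$ is nonempty, $\leq$ is a quasi-order on $\R$, and $\AR=\{r_n(A):A\in\R,\ n<\omega\}$ is countable. We always assume the axiom A.1, which says that $r_0$ is constant, that $\langle r_n(A):n<\omega\rangle$ determines $A$, and that $r_n(A)=r_m(B)$ implies $n=m$ and $r_k(A)=r_k(B)$ for all $k<n$. We identify $\AR$ with $\omega$ and $A$ with its sequence of approximations, so that $\R\subseteq\baire$. Topological terms refer to the topology of $\baire$ unless we say otherwise.

For $a\in\AR$ and $A\in\R$ put
$$[a,A]=\{B\leq A:\exists n\ r_n(B)=a\},\qquad [n,A]=[r_n(A),A].$$
The sets $[n,A]$ are called \textit{basic}. If $B\in[n,A]$ and $m\geq n$, then $B\in[m,B]\subseteq[n,A]$. Thus the basic sets form a base of a topology, the \textit{Ellentuck topology}. Ordered by inclusion, they form the \textit{associated forcing}. The word \textit{isolated} always refers to the Ellentuck topology, so $A$ is isolated if $[n,A]=\{A\}$ for some $n$.

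A set $X\subseteq\R$ is \textit{Ramsey} if for all $n$ and $A$ there is $B\in[n,A]$ such that $[n,B]\subseteq X$ or $[n,B]\cap X=\emptyset$. It is \textit{Ramsey null} if the second option is always available, and \textit{Ramsey positive} if it is not Ramsey null. A Ramsey set is positive if and only if it contains a basic set. The triple is a \textit{topological Ramsey space} if, in the Ellentuck topology, all sets with the Baire property are Ramsey and all meager sets are Ramsey null. The Ramsey null sets then form a $\sigma$-ideal. The Baire property is preserved by the Suslin operation \cite[29.14]{kechris}, so the traces on $\R$ of analytic and coanalytic sets are Ramsey.

From now on $\R$ is a Suslin topological Ramsey space. Basic sets are then analytic. By the separation theorem, each set $\{A\in\R:[a,A]\neq\emptyset\}$ is relatively Borel in $\R$.

For $\Gamma$ one of the classes $\fsigma$, $\gdelta$, $\ana$ we fix a good universal set $G\subseteq\cantor\times\baire$ in $\Gamma$ \cite[3H.1]{moschovakis}. Thus for each $X\subseteq\cantor\times\baire$ in $\Gamma$ there is a continuous $f$ with $X_z=G_{f(z)}$ for all $z$. We call $x$ a \textit{code} for $G_x\cap\R$. Hardness and completeness are meant with respect to continuous reductions.

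We write $\Tr$ for the space of trees on $\omega$, $\leq^*$ for eventual domination, and $\sigma(\ana)$ for the $\sigma$-algebra generated by the analytic sets. Subsets of $\omega$ are identified with points of $\cantor$. A strictly increasing $t\in\baire$ is a \textit{Talagrand sequence} for $H\subseteq\cantor$ if every set containing infinitely many of the intervals $[t(i),t(i+1))$ belongs to $H$. Every comeager $H$ which is closed under supersets has a Talagrand sequence (\cite{talagrand}; this is immediate from \cite[Theorem 5.2]{blass}).

\section{Reduction}

In this section we collect the arguments common to both theorems. We first dispose of the trivial case.

\begin{lemma}\label{trivial}
If the isolated points are Ellentuck dense, then the set of codes for Ramsey positive analytic sets is $\ana$-complete.
\end{lemma}

\begin{proof}
A point $A$ is isolated if and only if for some $n$ we have $[a,A]=\emptyset$ for all $a$ which extend $r_n(A)$ and are not approximations of $A$. So the set of isolated points is analytic. An analytic set is positive if and only if it meets this set, which is a $\ana$ condition on the code. For hardness, take an analytic $Z\subseteq\cantor$ and note that the section of $Z\times\R$ at $z$ is positive exactly when $z\in Z$.
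\end{proof}

The upper bound in the other case will come from the following property.

\begin{definition}
The space $\R$ has \textit{Borel reading} if for all analytic sets $Y_0,Y_1,\ldots\subseteq\baire$, every basic set has a basic subset $V$ such that each $Y_e\cap V$ is relatively Borel in $V$.
\end{definition}

In such a space, countably many $\sigma(\ana)$-measurable functions from a basic set to $\baire$ can be made Borel by shrinking that set.

\begin{lemma}\label{upper}
If $\R$ has Borel reading, then the sets of codes for Ramsey positive analytic sets and for Ramsey positive $\gdelta$ sets are $\sh$.
\end{lemma}

\begin{proof}
Let $F\subseteq\cantor\times\baire\times\baire$ be a closed set projecting to the universal set. Then $x$ codes a positive set if and only if there are $n$, $A\in\R$ and a code for a Borel function $f:\baire\to\baire$ such that
$$\forall B\in[n,A]\quad (x,B,f(B))\in F.$$
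Indeed, this condition is clearly sufficient. Conversely, if the coded set contains a basic set, then the Jankov--von Neumann theorem \cite[18.1]{kechris} gives a $\sigma(\ana)$-measurable uniformization of $F_x$ on that set. It is Borel on a smaller basic set, and from there it extends to a Borel function on $\baire$ \cite[12.2]{kechris}. Being a code for a Borel function and the displayed formula are coanalytic, so the whole condition is $\sh$.
\end{proof}

Now we turn to the lower bound.

\begin{definition}
Let $U$ be a basic set. A \textit{test} on $U$ is a set $N\subseteq\Tr\times U$ such that $N_T=U$ for well-founded $T$, while $N_T$ contains no basic set for ill-founded $T$. A \textit{fan} in $U$ is a set $W\subseteq\cantor\times U$ whose sections $W_y$, for $y\in\cantor$, are nonempty, pairwise disjoint and Ellentuck open.
\end{definition}

\begin{proposition}\label{reduction}
Suppose that $N$ is a test on $U$ and $W$ is a fan in $U$. If both are analytic, then the set of codes for Ramsey positive analytic sets is $\sh$-hard. If $N$ is $\gdelta$ and $W$ is closed, then the set of codes for Ramsey positive $\gdelta$ sets is $\sh$-hard as well.
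\end{proposition}

\begin{proof}
Let $Z\subseteq\cantor$ be $\sh$. There is a continuous map $T:\cantor\times\cantor\to\Tr$ such that $z\in Z$ if and only if $T(z,y)$ is well-founded for some $y$. Put
$$X=\{(z,A):\exists y\in\cantor\ \ A\in W_y\cap N_{T(z,y)}\}.$$
This set is analytic. If $T(z,y)$ is well-founded, then $W_y\subseteq X_z$, so $X_z$ is positive. Conversely, suppose that $X_z$ contains a basic set $V$. Then $V$ meets some $W_y$, and $V\cap W_y$ contains a basic set. Since the sections of $W$ are disjoint, $V\cap W_y\subseteq N_{T(z,y)}$. Hence $T(z,y)$ is well-founded. So $X_z$ is positive if and only if $z\in Z$, and goodness of the universal set gives a continuous reduction.

Now let $N$ be $\gdelta$ and $W$ closed. Projections along $\cantor$ preserve closed sets, so $D=\bigcup_yW_y$ is closed. By disjointness again,
$$(\cantor\times D)\setminus X=\{(z,A):\exists y\in\cantor\ \ A\in W_y\setminus N_{T(z,y)}\}.$$
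This is the projection of an $\fsigma$ set along $\cantor$, so it is $\fsigma$. Thus $X$ is $\gdelta$.
\end{proof}

The next two lemmas produce tests and fans. Call a function $h:U\to\baire$ \textit{dominating} if for each $g\in\baire$ and each basic $V\subseteq U$ there is $A\in V$ with $g\leq^*h(A)$.

\begin{lemma}\label{test}
If there is a Borel dominating function $h$ on a basic set $U$, then there is an analytic test on $U$. If $U$ is closed and $h$ is continuous, then there is a $\gdelta$ test.
\end{lemma}

\begin{proof}
For $A\in U$ put $(T,A)\in N$ if
$$\forall j\ \exists l\ \ \neg\big(\exists s\in T\cap\omega^l\ \forall i<l\ \ s(i)\leq h(A)(i)+j\big).$$
Only finitely many $s$ satisfy the bound, so $N$ has the required complexity. By K\"onig's lemma, $(T,A)\in N$ if and only if no branch of $T$ is bounded by $h(A)+j$ for any $j$. So $N_T=U$ if $T$ is well-founded. If $T$ has a branch $g$, then each basic subset of $U$ has an element $A$ with $g\leq^*h(A)$, and this $A$ is not in $N_T$.
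\end{proof}

Fix $n$ and $A$. Call a Borel function $\nu:[n,A]\to\omega$ \textit{free} if it is not constant on $[n,B]$ for any $B\in[n,A]$. For such $\nu$ write $S(B)=\nu''[n,B]$ and
$$H=\{x\subseteq\omega:\exists B\in[n,A]\ \ S(B)\subseteq x\}.$$

\begin{lemma}\label{fan}
Let $\nu$ be free on $[n,A]$. Then $S(B)$ is infinite for each $B\in[n,A]$. If $H$ has the Baire property, then it is comeager and there is a continuous map $y\mapsto x_y$ from $\cantor$ to $\cantor$ such that
$$W=\{(y,B)\in\cantor\times[n,A]:S(B)\subseteq x_y\}$$
is a fan.
\end{lemma}

\begin{proof}
Let $B\in[n,A]$ and $k\in\omega$. The set $\nu^{-1}(k)$ is Ramsey and $\nu$ is free, so there is $B'\in[n,B]$ with $S(B')\subseteq S(B)\setminus\{k\}$. Repeating this, we can remove any finite set. As the sets $S(B')$ are nonempty, $S(B)$ is infinite. It also follows that $H$, which is closed under supersets, is invariant under finite changes.

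For each $x\subseteq\omega$ the set $\nu^{-1}(x)$ is Ramsey, so $x\in H$ or $\omega\setminus x\in H$. Hence $H$ is not meager. If it has the Baire property, then it is comeager by the zero-one law \cite[8.47]{kechris}. Let $t$ be a Talagrand sequence for $H$, enumerate $2^{<\omega}$ without repetitions as $\langle\tau_i:i<\omega\rangle$, and put
$$x_y=\bigcup\{[t(i),t(i+1)):\tau_i\subseteq y\}.$$
Each $x_y$ is in $H$, so $W_y\neq\emptyset$. The sets $x_y$ are almost disjoint and the sets $S(B)$ are infinite, so the sections of $W$ are disjoint. Finally, if $B\in W_y$, then $[n,B]\subseteq W_y$.
\end{proof}

\section{Completeness}

In this section we prove Theorem \ref{main}, so we assume that $\R$ is closed and satisfies A.1--A.4. The axiom A.2 provides a quasi-order $\leq_{\mathrm{fin}}$ on $\AR$ in which each element has finitely many predecessors, and such that $B\leq A$ if and only if $\forall n\,\exists m\ r_n(B)\leq_{\mathrm{fin}}r_m(A)$. Let $\depth_A(a)$ be the least $k$ with $a\leq_{\mathrm{fin}}r_k(A)$, or $\infty$ if there is none. Besides the abstract Ellentuck theorem, we use only the following direct consequences of A.2 and A.3.

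\begin{itemize}
\item[(a)] Basic sets are closed. We have $[a,A]\neq\emptyset$ if and only if $\depth_A(a)<\infty$, and this condition on $A$ is relatively open in $\R$.
\item[(b)] The set $\{a:\depth_A(a)=k\}$ is finite and depends only on $r_k(A)$.
\item[(c)] If $\depth_A(a)=k$ and $B\in[a,A]$, then there is $A'\in[k,A]$ with $[a,A']\subseteq[a,B]$.
\end{itemize}

In particular, $\R$ is Suslin. A \textit{fusion sequence} is a sequence $\langle A_k:k\geq n\rangle$ with $A_{k+1}\in[k,A_k]$ for all $k\geq n$. It converges to a point $A_\infty$. Since basic sets are closed, $A_\infty\in[k,A_{k+1}]$, and hence $[k,A_\infty]\subseteq[k,A_{k+1}]$, for all $k\geq n$.

The first lemma is a standard fusion argument.

\begin{lemma}\label{reading}
The space $\R$ has Borel reading.
\end{lemma}

\begin{proof}
Let $Y_e$ be analytic sets and let $[n,A]$ be given. Say that a set \textit{decides} $Y_e$ if it is contained in $Y_e$ or disjoint from $Y_e$. We build a fusion sequence with $A_n=A$. Given $A_k$, there are finitely many pairs $(a,e)$ with $\depth_{A_k}(a)=k$ and $e\leq k$. Treat them in turn, using the Ramsey property of $Y_e\cap\R$ and then (c). By (b), the depth of $a$ does not change in the process. We get $A_{k+1}\in[k,A_k]$ such that $[a,A_{k+1}]$ decides $Y_e$ for all these pairs.

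Let $C\in[n,A_\infty]$ and $e<\omega$. The approximations of $C$ are distinct and have finite depth in $A_\infty$. By (b), one of them, say $a$, has depth $k\geq\max(n,e)$ in $A_\infty$, and so also in $A_k$. Then $[a,A_\infty]\subseteq[a,A_{k+1}]$ decides $Y_e$. Thus the trace of each $Y_e$ on $[n,A_\infty]$ is relatively clopen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{trivial}, and the upper bounds in (2) follow from Lemmas \ref{upper} and \ref{reading}. For the lower bounds fix a basic set $U=[n_0,A^*]$ without isolated points. By Proposition \ref{reduction}, it is enough to find a $\gdelta$ test on $U$ and a closed fan in $U$.

For $m<\omega$ put
$$O_m=\{A\in U: r_{m+1}\mbox{ is not constant on }[m,A]\}.$$
By (a), these sets are relatively open in $U$. Moreover,
\begin{equation}\label{cover}
U=\bigcup_{m\geq k}O_m\quad\mbox{for each }k.\tag{$*$}
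\end{equation}
Indeed, suppose that $A\in U$ lies in no $O_m$ with $m\geq k$. Then $[m,A]=[m+1,A]$ for all $m\geq k$, so $[k,A]=\{A\}$ and $A$ is isolated.

\begin{lemma}\label{domclosed}
There is a continuous dominating function on $U$.
\end{lemma}

\begin{proof}
The space $U$ is zero-dimensional and separable, so the cover in (\ref{cover}) is refined by a partition into relatively clopen sets. Hence there are continuous functions $m_k:U\to\omega$ such that $m_k(A)\geq k$ and $A\in O_{m_k(A)}$. Recall that $\AR=\omega$ and put
$$h(A)(k)=r_{m_k(A)+1}(A).$$
The function $h$ is continuous.

Let $[n,A]\subseteq U$ and $g\in\baire$. We may assume that $g$ is increasing. Build a fusion sequence with $A_n=A$ as follows. Given $A_m$, apply the Ramsey property in turn to the sets $r_{m+1}^{-1}(a)$ for $a\leq g(m)$. This gives $A_{m+1}\in[m,A_m]$ such that on $[m,A_{m+1}]$ the function $r_{m+1}$ is either constant or everywhere greater than $g(m)$.

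If $m\geq n$ and $A_\infty\in O_m$, then the first option fails, because $[m,A_\infty]\subseteq[m,A_{m+1}]$. So $r_{m+1}(A_\infty)>g(m)$ for all such $m$. It follows that $h(A_\infty)(k)>g(k)$ for all $k\geq n$. Since $A_\infty\in[n,A]$, we are done.
\end{proof}

\begin{lemma}\label{freeclosed}
There are $n\geq n_0$ and $A\in U$ such that $r_{n+1}$ is free on $[n,A]$.
\end{lemma}

\begin{proof}
Otherwise we can build a fusion sequence with $A_{n_0}=A^*$ such that $r_{m+1}$ is constant on $[m,A_{m+1}]$ for each $m\geq n_0$. Its limit belongs to $U$ and to no $O_m$ with $m\geq n_0$, contrary to (\ref{cover}).
\end{proof}

Lemmas \ref{domclosed} and \ref{test} give a $\gdelta$ test on $U$. Take $n$ and $A$ from Lemma \ref{freeclosed} and apply Lemma \ref{fan} to $\nu=r_{n+1}$. By (a), for each $k$ the condition $k\in S(B)$ is relatively open in $B\in[n,A]$. Therefore $H$ is analytic, so it has the Baire property, and the resulting fan $W$ is closed. This proves the theorem.
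\end{proof}

Let us check that $\gdelta$ cannot be replaced by $\fsigma$. A countable union of closed sets is positive if and only if one of them, say $F$, contains some $[n,A]$. This inclusion says that whenever $a$ extends $r_n(A)$ and $[a,A]\neq\emptyset$, some element of $F\cap\R$ has approximation $a$. By (a), the resulting condition on the code is $\ana$.

\section{Correctness}\label{sec:correct}

In this section we prove Theorem \ref{general}, so $\R$ is again an arbitrary Suslin topological Ramsey space. We can no longer take limits of fusion sequences. Also, no $r_{n+1}$ need be free, as happens in $\ellentuck$ with the approximations $r_n(A)=(n,A\cap n)$. We first find other free functions.

Suppose that $A$ is not isolated and $n<\omega$. Let $m$ be least such that $r_m$ is not constant on $[n,A]$, and put
$$\nu_n(A)=r_m(A).$$
Since the relation $[a,A]\neq\emptyset$ is relatively Borel, each $\nu_n$ is Borel on its domain.

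\begin{lemma}\label{free}
If $[n,A]$ has no isolated points, then $\nu_n$ is free on $[n,A]$.
\end{lemma}

\begin{proof}
Let $B\in[n,A]$ and $\nu_n(B)=r_m(B)$. There is $C\in[n,B]$ with $r_m(C)\neq r_m(B)$. By A.1, $r_m(B)$ is not an approximation of $C$, so $\nu_n(C)\neq\nu_n(B)$.
\end{proof}

In the situation of the lemma we write $S_n(A)=\nu_n''[n,A]$. We will need to choose Talagrand sequences measurably.

\begin{lemma}\label{uniform}
Let $U\subseteq\baire$ and $H\subseteq U\times\cantor$ be analytic. Suppose that $H_A$ is comeager and closed under supersets for each $A\in U$. Then there is a $\sigma(\ana)$-measurable function which assigns to each $A\in U$ a Talagrand sequence for $H_A$.
\end{lemma}

\begin{proof}
Let $F\subseteq\baire\times\cantor\times\baire$ be a closed set projecting to $H$. For a strictly increasing $t$ and $u\subseteq\omega$ put $I_u=\bigcup_{i\in u}[t(i),t(i+1))$. For finite $u$ put $l_u=t(\max u+1)$, with $l_\emptyset=0$. Let $P$ be the set of pairs $(A,t)$ for which there are points $(x_u,w_u)\in F_A$, indexed by the finite sets $u\subseteq\omega$, such that
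\begin{itemize}
\item $x_u\cap l_u\subseteq I_u$,
\item if $v$ end-extends $u$, then $x_v\cap l_u=x_u\cap l_u$ and $w_v\restriction|u|=w_u\restriction|u|$.
\end{itemize}
The set $P$ is analytic. Let $(A,t)\in P$ and let $M\subseteq\omega$ be infinite. As $u$ runs through the initial segments of $M$, the points $(x_u,w_u)$ converge to some $(x,w)\in F_A$ with $x\subseteq I_M$. So $t$ is a Talagrand sequence for $H_A$. By the Jankov--von Neumann theorem, it remains to show that $P_A\neq\emptyset$ for each $A\in U$.

Call a pair $(\tau,s)\in2^{<\omega}\times\omega^{<\omega}$ \textit{good} if the analytic set $\{x:\exists w\supseteq s\ (x,w)\in F_A\}$ is comeager in $\{x:\tau\subseteq x\}$. The pair $(\emptyset,\emptyset)$ is good, and a good pair stays good if we extend $\tau$. Since analytic sets have the Baire property, for each good $(\tau,s)$ there are $\tau'\supseteq\tau$ and $j$ such that $(\tau',s^\smallfrown j)$ is good.

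We define $t$ and good pairs $(\tau_u,s_u)$ with $|\tau_u|=l_u$ and $|s_u|=|u|$. Start with $t(0)=0$ and the pair $(\emptyset,\emptyset)$. Suppose that $t(m)$ and the pairs for $u\subseteq m$ are defined. For each $u\subseteq m$ extend $\tau_u$ by zeros to length $t(m)$, and then extend the resulting pair to a good pair $(\tau_{u\cup\{m\}},s_{u\cup\{m\}})$ with $|s_{u\cup\{m\}}|=|u|+1$. We can arrange that the finitely many sequences $\tau_{u\cup\{m\}}$ have a common length $t(m+1)>t(m)$. At the end choose $(x_u,w_u)\in F_A$ extending $(\tau_u,s_u)$. These points witness that $(A,t)\in P$.
\end{proof}

The following proposition replaces Lemma \ref{domclosed}. The point is that either the Talagrand sequences themselves are dominating, or a single interval partition can be used to thin out all basic subsets of some basic set.

\begin{proposition}\label{bounded}
Suppose that $\R$ has Borel reading and the isolated points are not Ellentuck dense. Then some basic set carries an analytic test and an analytic fan.
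\end{proposition}

\begin{proof}
Take $U=[n_0,A^*]$ without isolated points. We will shrink $U$ several times, increasing $n_0$ accordingly, so that always $[n,A]\subseteq U$ for $A\in U$ and $n\geq n_0$. Below, $n$ ranges over the integers $n\geq n_0$.

The sets $\{A\in U:k\in S_n(A)\}$ are analytic. Shrink $U$ so that all of them are relatively Borel. Then the sets
$$H^n=\{(A,x)\in U\times\cantor:\exists B\in[n,A]\ \ S_n(B)\subseteq x\}$$
are analytic. By Lemmas \ref{free} and \ref{fan}, their sections $H^n_A$ for $A\in U$ are comeager, and every basic subset of $U$ carries an analytic fan. By Lemma \ref{test}, it remains to find a Borel dominating function on some basic subset of $U$.

By Lemma \ref{uniform}, after shrinking $U$ again we have Borel functions $t_n:U\to\baire$ such that $t_n(A)$ is a Talagrand sequence for $H^n_A$. Put
$$t(A)(i)=\max\{t_n(A)(i):n_0\leq n\leq n_0+i\}.$$
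Then $t$ is Borel and $t_n(A)\leq^*t(A)$ for all $n$. If $t$ is dominating, we are done. Otherwise we can shrink $U$ and find a strictly increasing $g\in\baire$ such that for all $A\in U$ and all $n$
\begin{equation}\label{often}
t_n(A)(i)<g(i)\quad\mbox{for infinitely many }i.\tag{$**$}
\end{equation}
Put $J_k=[g(2k),g(2k+2))$. Let $K_n(A)$ be the set of $k$ such that $J_k$ contains one of the intervals $[t_n(A)(i),t_n(A)(i+1))$.

We claim that $K_n(A)$ is infinite. If not, then all but finitely many $J_k$ contain at most one value of $t_n(A)$. So there is $c$ such that for every $k$ at most $k+c$ values of $t_n(A)$ lie below $g(2k)$. For $k\geq c$ we get
$$t_n(A)(k+c)\geq g(2k)\geq g(k+c),$$
which contradicts (\ref{often}).

The set $S_n(A)$ is infinite, so it meets infinitely many $J_k$. Let $h_n(A)$ be the increasing enumeration of $\{k:S_n(A)\cap J_k\neq\emptyset\}$. The functions $h_n$ are Borel on $U$. As above, there is a Borel $h$ with $h_n(A)\leq^*h(A)$ for all $n$ and all $A\in U$.

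We check that $h$ is dominating. Let $f\in\baire$. Every basic subset of $U$ contains some $[n,A]$ with $n\geq n_0$. Choose an infinite $M\subseteq K_n(A)$ whose increasing enumeration is everywhere above $f$. Then $\bigcup_{k\in M}J_k\in H^n_A$, so there is $B\in[n,A]$ with $S_n(B)\subseteq\bigcup_{k\in M}J_k$. Now $h_n(B)$ enumerates a subset of $M$, and therefore $f\leq h_n(B)\leq^*h(B)$.
\end{proof}

It remains to treat spaces without Borel reading. We write $\omega_1^x$ for the least ordinal not recursive in $x$.

\begin{proposition}\label{unbounded}
Suppose that $\R$ does not have Borel reading. Then some basic set carries an analytic test and an analytic fan. Moreover, the associated forcing collapses $\omega_1$ below this set, and CH fails.
\end{proposition}

\begin{proof}
Let a basic set $U$ and analytic sets $Y_e$ witness the failure of Borel reading. Note that $U$ has no isolated points. Choose a real $p$ such that all $Y_e$ are $\Sigma^1_1(p)$, and put
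$$\kappa(A)=\omega_1^{A,p},\qquad Z_\alpha=\{A\in U:\kappa(A)>\alpha\}.$$
There are trees $T_e(A)$, recursive in $(A,p)$ and continuous in $A$, such that $A\notin Y_e$ if and only if $T_e(A)$ is well-founded. In that case the rank of $T_e(A)$ is less than $\kappa(A)$. So all $Y_e$ are relatively Borel in any set on which $\kappa$ is bounded below $\omega_1$. Hence for each $\alpha<\omega_1$ the set $Z_\alpha$ meets every basic subset of $U$.

Let $L_e(A)$ be the binary relation on $\omega$ computed from $(A,p)$ by the $e$-th program, or the empty relation if that program is not total. The maps $L_e$ are Borel, so the sets
$$P_{e,\alpha}=\{A\in U:L_e(A)\mbox{ is a well-order of type }\alpha\}$$
are relatively Borel in $U$. We have $Z_\alpha=\bigcup_eP_{e,\alpha}$. For a basic $V\subseteq U$ the set $Z_\alpha\cap V$ is not Ramsey null, so some $P_{e,\alpha}\cap V$ contains a basic set. Thus the basic sets contained in one of $P_{0,\alpha},P_{1,\alpha},\ldots$ are dense below $U$. For fixed $e$ the sets $P_{e,\alpha}$ are disjoint, so $U$ forces that there is an injection of the ground model $\omega_1$ into $\omega$.

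\begin{lemma}\label{closure}
For every function $F:\omega_1\to\omega_1$ there is a basic $V\subseteq U$ such that $F(\alpha)<\kappa(A)$ whenever $A\in V$ and $\alpha<\kappa(A)$.
\end{lemma}

\begin{proof}
Put $D_e=\bigcup_{\alpha<\omega_1}(P_{e,\alpha}\setminus Z_{F(\alpha)})$. We need a basic subset of $U$ which misses all $D_e$. Ellentuck meager sets are Ramsey null, so it is enough to show that each $D_e$ is Ellentuck nowhere dense.

The set $P_e=\bigcup_\alpha P_{e,\alpha}$ is relatively coanalytic in $U$. So any basic subset of $U$ can be shrunk to a basic set $V$ which is disjoint from $P_e$ or contained in $P_e$. In the first case $V$ misses $D_e$. In the second case $L_e''V$ is an analytic set of well-orders, so their types are below some $\beta<\omega_1$ by the boundedness theorem. Put $\gamma=\sup_{\alpha<\beta}F(\alpha)$. We saw that $Z_\gamma$ contains a basic subset of $V$, and this subset misses $D_e$.
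\end{proof}

If CH held, we could list the basic subsets of $U$ as $\langle V_\alpha:\alpha<\omega_1\rangle$, choose $A_\alpha\in V_\alpha\cap Z_\alpha$ and put $F(\alpha)=\kappa(A_\alpha)$. No $V_\alpha$ satisfies Lemma \ref{closure} for this $F$. So CH fails.

\begin{lemma}\label{inaccessible}
For every real $x$ we have $\omega_1^{L[x]}<\omega_1$.
\end{lemma}

\begin{proof}
Suppose not. For $\alpha<\omega_1$ let $F(\alpha)<\omega_1$ be least such that $L_{F(\alpha)}[x]$ contains an injection of $\alpha$ into $\omega$. Take $V$ from Lemma \ref{closure}. Let $M$ be a countable transitive model of a large finite fragment of ZFC which contains $x$, $p$ and a tree projecting to $V$. Put $\delta=\omega_1^M$ and let $M'$ be a generic extension of $M$ in which $\delta$ is countable.

The set $V\cap Z_\delta$ is nonempty and has an analytic code in $M'$. By absoluteness it has an element $A\in M'$. By the choice of $V$ we have $F(\delta)<\kappa(A)$, so $F(\delta)$ is the type of a well-order in $M'$. Since $M$ and $M'$ have the same ordinals, $F(\delta)\in M$. Then $L_{F(\delta)}[x]\in M$ and $\delta$ is countable in $M$, a contradiction.
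\end{proof}

Now we construct the fan. By Lemma \ref{inaccessible} and a theorem of Solovay (see \cite[Section 14]{kanamori}), all $\sh$ sets of reals have the Baire property. Write $U=[n,A^*]$ and apply Lemma \ref{fan} to the free function $\nu_n$. The relation $k\in S_n(B)$ is analytic, so $H$ is $\sh$ and we get a fan $W$ in $U$ which is $\sh$. By $\sh$ uniformization there is a function $y\mapsto B_y\in W_y$ with $\sh$ graph. It is Baire measurable, so it is continuous on some Cantor set $K\subseteq\cantor$. Since $[n,B_y]\subseteq W_y$, the set
$$\{(y,B):y\in K\ \wedge\ B\in[n,B_y]\}$$
becomes an analytic fan in $U$ once we identify $K$ with $\cantor$.

Finally, put
$$N=\{(T,A)\in\Tr\times U:T\mbox{ has no branch in }\Delta^1_1(T,A,p)\}.$$
This set is analytic by Kleene's theorem on restricted quantification \cite[4D.3]{moschovakis}. Clearly $N_T=U$ if $T$ is well-founded. Let $T$ be ill-founded and put $\alpha=\omega_1^T$. If $A\in Z_\alpha$, then $\omega_1^{T,A,p}>\omega_1^T$. By Spector's theorem the hyperjump of $T$ is then $\Delta^1_1(T,A,p)$, and hence so is some branch of $T$ (see \cite[Section 2]{tv}). Thus $N_T$ misses $Z_\alpha$ and contains no basic set. So $N$ is a test on $U$.
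\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If the isolated points are Ellentuck dense, use Lemma \ref{trivial}. Otherwise one of Propositions \ref{bounded} and \ref{unbounded} applies, and the set of codes is $\sh$-hard by Proposition \ref{reduction}. In particular it is not $\dualsh$, so the ideal is not ZFC-correct. If the associated forcing preserves $\omega_1$, or if CH holds, then $\R$ has Borel reading by Proposition \ref{unbounded}, and the set of codes is $\sh$ by Lemma \ref{upper}.
\end{proof}

\end{document}
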